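\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the Berg--Szwarc theorem\\ on Hankel moment matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2022 C. Berg and R. Szwarc published a description of the self-adjoint Hankel operator generated by the moments of a measure on $(-1,1)$. They found a core, the domain, and a series for the action of the operator.

We give a shorter proof. The series is valid from the outset for the adjoint of the minimal operator. Written as a sum of integrals, it shows that this adjoint represents the Hankel form and is therefore symmetric, so no deficiency indices have to be computed. Yafaev's description of the closure of the form follows as a corollary.
\end{abstract}

\section{Introduction}
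Let $\mu$ be a finite positive Borel measure on $(-1,1)$, with moments
$$
m_n=\int_{-1}^1 x^n\,d\mu(x),\quad n\ge 0,
$$
and Hankel matrix $\{m_{k+l}\}$. Among the positive measures on the real line having all moments, these are exactly the ones with $m_n=o(1)$. The support of $\mu$ may be finite or infinite.

The inner product $(g,h)$ of $\ell^2$ is linear in $g$. We write $e_0,e_1,\ldots$ for the standard basis and $\mathcal F$ for its linear span. Each $g\in\ell^2$ has a power series $Ag(x)=\sum_{k\ge0} g_kx^k$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
(1-x^2)\,|Ag(x)|^2\le \|g\|^2,\quad -1<x<1.
\end{equation}
Put
$$
V_\mu=\{g\in\ell^2 : Ag\in L^2(\mu)\},\qquad
Q_\mu(g,h)=\int_{-1}^1 Ag\,\overline{Ah}\,d\mu,\quad g,h\in V_\mu.
$$
On $\mathcal F$ this is the {\it Hankel form} $\sum_{k,l} m_{k+l}g_k\overline{h_l}$. Widom \cite[Theorem 3.1]{W} showed that it is bounded precisely when $m_n=O(1/n)$. Without that condition one has the following result.

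\begin{thm}\label{thm:Y}{\rm Yafaev \cite[Theorem 3.4]{Y}.}
The form $(Q_\mu,V_\mu)$ is closed, and it is the closure of its restriction to $\mathcal F$.
\end{thm}

Closedness is elementary, see Section 2, and it attaches a positive self-adjoint operator $H_\mu$ to the form. The substantial part is the density of $\mathcal F$, which Yafaev derived from a theorem on Laplace transforms. Other proofs are given in \cite[Section 1]{BS} and \cite[Appendix A]{MLZ}.

Berg and Szwarc \cite[Theorem 3.2]{BS} determined $H_\mu$. Their idea was that the measure $\nu=(1-x^2)\mu$ has a bounded Hankel matrix, so that $\{m_{k+l}\}$ defines an operator $H$ on the span of the vectors $e_k-e_{k+2}$. They proved that $\overline H=H_\mu$ and described the domain and the action of this operator. We state their result in full as Theorem~\ref{thm:main}, and our purpose is to simplify its proof. (They also treat two classes of measures with unbounded support, which are not considered here.)

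Apart from a passage on Ces\`aro means, which they point out can be bypassed, their proof has three steps:
\begin{itemize}
\item[(a)] The deficiency indices of $H$ are shown to vanish, through the case of equality in the Cauchy--Schwarz inequality.
\item[(b)] The adjoint $H^*$ is computed and expanded in a telescoping series.
\item[(c)] The self-adjoint operator $H_\mu$, supplied by the representation theorem for closed forms, is shown to be contained in $\overline H$.
\end{itemize}
We keep their short computation (b) and show that it makes (a) and (c) unnecessary. The telescoping series is the operator version of the identity
\begin{equation}\label{eq:one}
\sum_{l=0}^\infty x^{2l}(1-x^2)=1,\quad -1<x<1,
\end{equation}
and integrating this identity gives $(H^*g,h)=Q_\mu(g,h)$. That one formula proves essential self-adjointness, identifies $\overline H$, and yields Theorem~\ref{thm:Y}, for which \cite{BS} has a separate argument.

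Related results have been obtained in other settings. G\'erard and Pushnitski \cite{GP} proved that the minimal and maximal Hankel operators agree for every square summable sequence, using invariant subspaces of the direct sum of a shift and its adjoint. Pushnitski and Treil \cite{PT} carried the theorem of Berg and Szwarc over to integral operators. Closest to the present argument, after \cite{BS}, is the work of Ma, Lu and Zu \cite{MLZ} on Helson forms. They use cut-off functions analogous to the partial sums $1-x^{2N}$ of \eqref{eq:one}, and their proof of Theorem~\ref{thm:Y} rests on the same principle. They obtain their operator core by showing that a deficiency space is trivial, and they prove convergence of the cut-off operators on the domain of the self-adjoint operator. The point here is to use such convergence on the domain of $H^*$, before anything is known about self-adjointness.

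Section 2 sets up the objects occurring in Theorem~\ref{thm:main}. Section 3 contains the theorem, its proof and its consequences. None of the results quoted above is used in the proofs.

\section{Preliminaries}
We need two general facts about Hilbert space operators.

First, if a densely defined operator $T$ and its adjoint $T^*$ are both symmetric, then $\overline T=T^*$, and this operator is self-adjoint. Indeed, $T\subseteq T^*$ gives $T^{**}\subseteq T^*$, symmetry of $T^*$ is the opposite inclusion, and $\overline T=T^{**}$ by \cite[Theorem VIII.1]{RS}.

Second, a densely defined positive form $(Q,V)$ is called {\it closed} if $V$ is complete for the inner product $(g,h)+Q(g,h)$. The operator {\it associated} with a closed form is the unique positive self-adjoint operator $T$ such that
\begin{equation}\label{eq:assoc}
D(T)\subseteq V,\qquad (Tg,h)=Q(g,h),\quad g\in D(T),\ h\in V,
\end{equation}
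see \cite[Chapter VI, \S2]{K}. Only the uniqueness matters below, since the proof constructs $T$.

The form $(Q_\mu,V_\mu)$ is closed. For suppose that $g^{(n)}\to g$ in $\ell^2$ and $Ag^{(n)}\to f$ in $L^2(\mu)$. By \eqref{eq:cs} we have $Ag^{(n)}\to Ag$ pointwise, so $f=Ag$ $\mu$-almost everywhere. We denote the associated operator by $H_\mu$.

Let $d\nu(x)=(1-x^2)\,d\mu(x)$. By \eqref{eq:cs} we have $\int|Ag|^2\,d\nu\le m_0\|g\|^2$, so
\begin{equation}\label{eq:nu}
(H_\nu g,h)=\int_{-1}^1 Ag(x)\overline{Ah(x)}\,(1-x^2)\,d\mu(x),\quad g,h\in\ell^2,
\end{equation}
defines a bounded self-adjoint operator $H_\nu$. Its matrix is $\{m_{k+l}-m_{k+l+2}\}$, the Hankel matrix of $\nu$.

Finally, let $S$ be the backward shift, $(Sg)_k=g_{k+1}$. Its adjoint satisfies $A(S^*h)(x)=xAh(x)$. For $a\in\ell^2$ we have, in norm,
\begin{equation}\label{eq:tel}
\sum_{l=0}^{N-1}S^{2l}(I-S^2)a=a-S^{2N}a\to a,\quad N\to\infty.
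\end{equation}
In particular $I-S^2$ is injective.

\section{The Hankel operator when $m_n=o(1)$}
Let $\mathcal F_0$ be the span of the linearly independent vectors $v_k=e_k-e_{k+2}$, $k\ge0$. It is dense in $\ell^2$, because $(a,v_k)=((I-S^2)a)_k$ and $I-S^2$ is injective. Define a linear operator $H$ on $\mathcal F_0$ by
$$
Hv_k=(m_{n+k}-m_{n+k+2})_{n\ge0}=H_\nu e_k.
$$
It is symmetric, because $(Hv_k,v_j)=m_{j+k}-2m_{j+k+2}+m_{j+k+4}$ is real and symmetric in $j$ and $k$.

\begin{thm}\label{thm:main}{\rm Berg and Szwarc \cite[Theorem 3.2]{BS}.}
The operator $(H,\mathcal F_0)$ is essentially self-adjoint, and $\overline H=H_\mu$. Moreover,
\begin{equation}\label{eq:dom}
D(\overline H)=\{g\in\ell^2 : H_\nu g\in (I-S^2)(\ell^2)\}
\end{equation}
and, with convergence in the norm of $\ell^2$,
\begin{equation}\label{eq:act}
\overline Hg=(I-S^2)^{-1}H_\nu g=\sum_{l=0}^\infty S^{2l}H_\nu g,\quad g\in D(\overline H).
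\end{equation}
\end{thm}

\begin{proof}
By definition, $g\in D(H^*)$ and $H^*g=a$ if and only if $(g,Hv_k)=(a,v_k)$ for all $k$, that is, $H_\nu g=(I-S^2)a$. Together with \eqref{eq:tel}, this proves \eqref{eq:dom} and \eqref{eq:act} with $H^*$ in place of $\overline H$.

Let $g\in D(H^*)$ and $h\in\ell^2$. The series for $H^*g$ and formula \eqref{eq:nu} give
$$
(H^*g,h)=\sum_{l=0}^\infty (H_\nu g,S^{*2l}h)
=\sum_{l=0}^\infty\int_{-1}^1 Ag(x)\overline{Ah(x)}\,x^{2l}(1-x^2)\,d\mu(x).
$$
The weights $x^{2l}(1-x^2)$ are non-negative and sum to $1$. Taking $h=g$, monotone convergence gives $\int|Ag|^2\,d\mu=(H^*g,g)<\infty$, so $g\in V_\mu$. For any $h\in V_\mu$ the function $Ag\,\overline{Ah}$ is then $\mu$-integrable, and dominated convergence applies. Thus
\begin{equation}\label{eq:key}
D(H^*)\subseteq V_\mu,\qquad (H^*g,h)=Q_\mu(g,h),\quad g\in D(H^*),\ h\in V_\mu.
\end{equation}

In particular $H^*$ is symmetric and positive. Hence $\overline H=H^*$ is self-adjoint, and \eqref{eq:key} is the property \eqref{eq:assoc} which defines $H_\mu$.
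\end{proof}

We have not used the density of $\mathcal F$ in $V_\mu$. It now follows, even for the smaller space $\mathcal F_0$.

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
Closedness was shown in Section 2. Let $g$ be orthogonal to $\mathcal F_0$ in the Hilbert space $V_\mu$. Since $H\subseteq H^*$, formula \eqref{eq:key} gives
$$
(Hv,g)=Q_\mu(v,g)=-(v,g),\quad v\in\mathcal F_0.
$$
So $g\in D(H^*)$ and $H^*g=-g$. As $H^*$ is positive, $g=0$.
\end{proof}

We finish by recovering the descriptions of $H_\mu$ in \cite[Theorems 3.5 and 3.8]{BS}. In the first of them, the condition $Ag\in L^2(\mu)$ imposed there can be relaxed to $Ag\in L^1(\mu)$.

\begin{cor}
Let $g\in\ell^2$.

(i) We have $g\in D(H_\mu)$ if and only if $Ag\in L^1(\mu)$ and the sequence $u_n=\int Ag(x)x^n\,d\mu(x)$ belongs to $\ell^2$. In that case $g\in V_\mu$ and $H_\mu g=u$.

(ii) Suppose that $(m_n)\in\ell^2$. Then $g\in D(H_\mu)$ if and only if the sequence $w_n=\sum_{k\ge0}m_{n+k}g_k$ belongs to $\ell^2$. In that case $H_\mu g=w$.
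\end{cor}

\begin{proof}
Under the respective assumptions $Ag\in L^1(\mu)$ and $(m_n)\in\ell^2$, the differences $u_n-u_{n+2}$ and $w_n-w_{n+2}$ are equal to $(H_\nu g)_n$. So by \eqref{eq:dom} and \eqref{eq:act} the conditions are sufficient, and $H_\mu g$ has the stated value.

Conversely, let $g\in D(H_\mu)$. By \eqref{eq:key} we have $Ag\in L^2(\mu)\subseteq L^1(\mu)$, and the choice $h=e_n$ gives $u=H_\mu g\in\ell^2$. In case (ii) we have $|w_n|^2\le\|g\|^2\sum_{k\ge n}m_k^2$. Hence the sequence $w-H_\mu g$ tends to $0$. It also has period $2$, so it vanishes.
\end{proof}

\end{document}
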